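\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem,indentfirst}

\theoremstyle{change}
\newtheorem{theorem}{Theorem.}[subsection]
\newtheorem{proposition}[theorem]{Proposition.}
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}
{\theorembodyfont{\upshape}
\newtheorem{definition}[theorem]{Definition.}
\newtheorem{construction}[theorem]{Construction.}
\newtheorem{remark}[theorem]{Remark.}}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medbreak}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\dist}{\mathrm{dist}}

\title{Cohomological rigidity of algebraic $\bZ^d$-actions in higher degrees}
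\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule\medskip
{\footnotesize Let $\bZ^d$ act by automorphisms of a compact abelian group with
finitely generated dual module. We determine the first degree in which the action has
non-constant cohomology, both for H\"older cocycles with real values and for continuous
cocycles with discrete coefficients. In particular, the rigidity theorem of Katok and
Schmidt holds in all degrees below~$d$, and without expansiveness. We also characterise
the actions for which every continuous cocycle with values in a discrete group, abelian
or not, is cohomologous to a homomorphism.\par}
\medskip\hrule\bigskip\bigskip

Let $X\neq0$ be a compact abelian group on which $\bZ^d$, $d\geq 1$, acts by
automorphisms. Its character group~$M$ is a module over
$R=\bZ[u_1^{\pm1},\ldots,u_d^{\pm1}]$. We call $X$ an {\it algebraic action\/} if $M$ is
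finitely generated. This includes all expansive actions by automorphisms of compact
abelian groups \cite{S-book}. The group $X$ may be a torus, a solenoid, a subshift, or of
infinite dimension.

\textsc{Katok} and \textsc{Schmidt} proved that for $d>1$ every real-valued H\"older
$1$-cocycle of an expansive mixing action is cohomologous to a homomorphism~\cite{KS}. At
the same time, A.~and S.~\textsc{Katok} showed that for hyperbolic actions on tori the
smooth cohomology reduces to constants in every degree below~$d$ \cite{KK1}; see
\cite{KK2} for the partially hyperbolic case. This leaves the problem whether higher
cohomology is rigid in the generality of~\cite{KS}, where there is no smooth structure.
The later extensions known to us concern smooth cocycles on manifolds, for example
\cite{GS,Ram}.

A second problem arises for discrete coefficients. Every continuous cocycle of a full
$\bZ^2$-shift with values in a discrete group is cohomologous to a homomorphism. This is
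due to \textsc{Kammeyer} for the group $\bZ/2$ and to \textsc{Schmidt} in general, who
gave a sufficient condition in terms of specification~\cite{S-sft}. On the other hand,
there are mixing algebraic subshifts with non-trivial cocycles~\cite{S-rigid}. One would
like to know exactly which algebraic actions are rigid in this sense. (The same question
for homshifts is studied in~\cite{CGHO}.)

\medbreak

We solve both problems. The answers are given by two integers:
\begin{itemize}
\item The {\it mixing rank\/} $\mu(X)$ is the minimum of $d-\mathrm{rank}\,\Gamma$, where
$\Gamma\subseteq\bZ^d$ runs through the stabilisers of non-zero elements of~$M$. Thus
$\mu(X)=d$ if and only if the action is mixing.
\item The {\it depth\/} $\delta(X)$ is the least depth of the $\bZ$-torsion submodule
of~$M$ at a maximal ideal of~$R$. It is $\infty$ if $X$ is connected, and at most~$d$
otherwise.
\end{itemize}
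Let $\cH$ denote the $\bZ^d$-module of real H\"older functions on~$X$ with integral zero
(\S\ref{subsec:smoothing}). For a $\bZ^d$-module~$B$ let $C_0(X,B)$ denote the module of
locally constant functions $X\to B$ which vanish at~$0$. Both are invariant complements
to the constant functions. So their cohomology vanishes in degree~$i$ if and only if
every $i$-cocycle is cohomologous to a constant one, by a cochain of the same class.

\bigbreak\noindent
{\bf Theorems~\ref{thm:holder}, \ref{thm:abelian} and~\ref{thm:nonabelian}.} {\it Let $X$
be an algebraic action.
\begin{enumerate}
\item The group $H^i(\bZ^d;\cH)$ is zero for $i<\mu(X)$, and non-zero for $i=\mu(X)$.
\item The group $H^i(\bZ^d;C_0(X,B))$ is zero for $i<\delta(X)$ and all~$B$. If
$i=\delta(X)$ is finite, it is non-zero for some finite module~$B$.
\item Every continuous cocycle with values in any discrete group is continuously
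cohomologous to a homomorphism if and only if $\delta(X)\geq2$.
\end{enumerate}}
\medbreak

The two integers are different in general. \textsc{Ledrappier}'s subshift, dual to
$R/(2,\,1+u_1+u_2)$ with $d=2$, has $\mu=2$ and $\delta=1$. The same values occur for the
ideal $(u_1-1,\,u_2-1)$ of $R/2R$, which defines an action of completely positive
entropy. The module $R/(2,\,1+u_1+u_2+u_3)$ with $d=3$ gives an action of entropy zero
with $\mu=3$ and $\delta=2$.

In both parts of the paper we pass to a subgroup $\Lambda\subseteq\bZ^d$ of suitable
rank, and exhibit the coefficients as a direct summand of a $\Lambda$-module whose
cohomology is concentrated in the top degree. The subgroups are found in
\S\ref{sec:modules}. In \S\ref{sec:holder} we write the identity of~$\cH$ as an
exponentially convergent sum of translates of a single operator. In \S\ref{sec:discrete}
we show that the group of components of~$X$ is a $\Lambda$-equivariant retract of a full
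shift.

\section{On Noetherian Modules}
\label{sec:modules}

\subsection{Conventions}

For $n\in\bZ^d$ we write $|n|$ for the maximum norm and $u^n$ for the corresponding
monomial. The action satisfies $\langle a,nx\rangle=\langle u^na,x\rangle\in\bR/\bZ$ for
$a\in M$ and $x\in X$. On functions we put $(nf)(x)=f(nx)$, and
$C_0(X,B)=C_0(X,\bZ)\otimes B$ carries the diagonal action.

Suppose $\Lambda$ is free abelian with basis $t_1,\ldots,t_k$. Then $H^*(\Lambda;V)$ is
the cohomology of the \textsc{Koszul} complex of the operators $t_i-1$ on~$V$. In
particular $H^i(\Lambda;V)\cong H_{k-i}(\Lambda;V)$, and $H^k(\Lambda;V)$ is the group
$V_\Lambda$ of coinvariants. If each $t_i-1$ is injective on
$V/\sum_{j<i}(t_j-1)V$, the cohomology vanishes below degree~$k$. The
\textsc{Hochschild--Serre} spectral sequence \cite[\S VII.6]{Brown} gives:

\begin{lemma}
\label{lem:HS}
Suppose $\Lambda\subseteq\Lambda'\subseteq\bZ^d$, and $V$ is a $\Lambda'$-module with
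$H^i(\Lambda;V)=0$ for $i<k$. Then $H^i(\Lambda';V)=0$ for $i<k$, and the restriction
$H^k(\Lambda';V)\to H^k(\Lambda;V)$ is injective.\hfill$\Box$
\end{lemma}

\subsection{Orbits of characters}

Fix generators $m_1,\ldots,m_s$ of~$M$. Fix also a primary decomposition
$0=\bigcap Q_\fp$ in~$M$, indexed by the associated primes, and put
$\Gamma_\fp=\{k\in\bZ^d\mid u^k-1\in\fp\}$. This is the stabiliser of any element with
annihilator~$\fp$. The annihilator of every non-zero element lies in an associated prime,
so
\[\mu(X)=d-\max_\fp\ \mathrm{rank}\,\Gamma_\fp\ .\]

\begin{definition}
For an integer $r\geq1$ let $M(r)$ be the set of all sums
$\sum_{i}\sum_{|n|\leq r}c_{i,n}u^nm_i$ with integers $|c_{i,n}|\leq16^r$.
\end{definition}

\begin{proposition}
\label{prop:escape}
There is a constant $C$ with the following property. If $a\notin Q_\fp$, and both $a$ and
$u^ka$ lie in $M(r)$, then $\dist(k,\Gamma_\fp)\leq Cr$.
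\end{proposition}

\begin{proof}
All implied constants are independent of $a$, $k$ and~$r$. Let $K$ be the fraction field
of $R/\fp$, let $p\geq0$ be its characteristic, and let $\xi_i\in K$ be the image
of~$u_i$. We may assume that $\xi_1,\ldots,\xi_l$ is a transcendence basis over the prime
field. Put $A=\bZ[u_1,\ldots,u_l]$, so that $\fp\cap A=pA$. Let $O$ be the localisation
of~$A$ at~$pA$, and let $K_0$ be the fraction field of $A_0=A/pA$. Then
$(R/\fp)\otimes_AO=K$ is a finite extension of~$K_0$.

A power of $\fp$ kills $M/Q_\fp$, and elements outside~$\fp$ act injectively. Hence
$M/Q_\fp$ embeds into the $O$-module $U=(M/Q_\fp)\otimes_AO$, which has finite length. If
$p=0$, put $V=U$ and choose a $K_0$-basis. If $p>0$, then $O$ is a discrete valuation
ring and $U\cong\bigoplus_iO/p^{b_i}$. In this case let $V$ be the submodule killed
by~$p$; it is a $K_0$-vector space with basis given by the elements~$p^{b_i-1}$. Let $v$
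be the image of~$a$ in~$U$, multiplied in case $p>0$ by the largest power of~$p$ which
does not kill it. Then $0\neq v\in V\cap(M/Q_\fp)$.

Call an element of $A_0$ {\it small\/} if its degree is $O(r)$ and, in case $p=0$, its
coefficients are bounded by $2^{O(r)}$. Call a vector or a matrix over~$K_0$ small if it
can be written with small numerators and a small common denominator. The operators
$u_i^{\pm1}$ on~$U$ and the images of the $m_i$ are represented by finitely many fixed
matrices and vectors over~$O$, with a common denominator $g\in A\setminus pA$. So the
image of an element of $M(r)$ has coordinates $P_i/g^{dr+1}$, where $P_i\in A$ has degree
$O(r)$ and coefficients bounded by $2^{O(r)}$. If $p>0$ and such a vector lies in~$V$,
then $p^{b_i-1}$ divides $P_i$ in~$A$. It follows that $v$ and $u^kv$ are small.

The span $W$ of all vectors $u^nv$ has a basis consisting of vectors $u^nv$ with
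$|n|\leq\dim V$. These and their images under~$u^k$ are small. By \textsc{Cramer}'s rule
the matrix of $u^k$ on~$W$ is small. Clearing denominators in its characteristic
polynomial we find a non-zero $F\in A_0[T]$ with small coefficients such that
$F(u^k)v=0$. Since zero divisors on $M/Q_\fp$ lie in~$\fp$, we have
\[F(\xi^k)=0\ .\tag{$*$}\]

Consider the valuations $w$ of~$K$ which extend either $-\deg$, or the valuation of~$K_0$
defined by a prime element of~$A_0$. Only finitely many of them are non-zero on one of
the~$\xi_i$. Each of these takes values $O(r)$ on non-zero small elements. Two of the
non-zero terms in~$(*)$ must have the same value, so $w(\xi^k)=O(r)$. Consequently
$\dist(k,\Gamma')=O(r)$, where $\Gamma'\supseteq\Gamma_\fp$ is the common kernel of the
homomorphisms $n\mapsto w(\xi^n)$. If we change $k$ by a vector of length $O(r)$, then
$u^kv$ remains small. We may therefore assume that $k\in\Gamma'$, and that $(*)$ still
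holds for a suitable~$F$.

For $n\in\Gamma'$ the coefficients of the minimal polynomial of $\xi^n$ over~$K_0$ lie
in~$A_0$ and have degree at most zero, so they are constants. If $p>0$, this makes
$\xi^n$ a root of unity. Then $\Gamma_\fp$ has finite index in~$\Gamma'$, and we are
done.

If $p=0$, the elements $\xi^n$ with $n\in\Gamma'$ are units of the number field $K'$ of
algebraic elements of~$K$. The monomials in $\xi_1,\ldots,\xi_l$ are linearly independent
over~$K'$. By~$(*)$, the number $\xi^k$ is thus a root of a non-zero polynomial in
$\bZ[T]$ with coefficients bounded by $2^{O(r)}$. Hence $\log|\tau(\xi^k)|=O(r)$ for all
embeddings $\tau\colon K'\to\bC$. The homomorphism $n\mapsto(\log|\tau(\xi^n)|)_\tau$
on~$\Gamma'$ has discrete image. By \textsc{Kronecker}'s theorem its kernel contains
$\Gamma_\fp$ with finite index. So $\dist(k,\Gamma_\fp)=O(r)$.
\end{proof}

\begin{corollary}
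\label{cor:separation}
There are a subgroup $\Lambda\subseteq\bZ^d$ of rank $\mu(X)$ and a constant $L\geq1$
such that $M(r)\cap u^kM(r)=\{0\}$ for all $r\geq 1$ and all $k\in\Lambda$ with $|k|>Lr$.
\end{corollary}

\begin{proof}
Choose $\Lambda$ of this rank meeting each of the finitely many groups $\Gamma_\fp$
trivially. Then $|k|=O(\dist(k,\Gamma_\fp))$ for $k\in\Lambda$. Every non-zero element
of~$M$ lies outside some~$Q_\fp$, so Proposition~\ref{prop:escape} applies.
\end{proof}

\subsection{Restricting torsion modules}

For a finitely generated $R$-module $M$ killed by a positive integer we write $\delta(M)$
for its least depth at a maximal ideal, with $\delta(0)=\infty$. We use three standard
facts \cite[\S\S1.2--1.3]{BH}:
\begin{enumerate}
\item If $M$ is finitely generated over the group ring of a subgroup of~$\bZ^d$, then
$\delta(M)$ is the same over both rings.
\item For a submodule $M_0$ we have $\delta(M/M_0)\geq\min\{\delta(M),\,\delta(M_0)-1\}$.
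\item If $M\neq0$, its projective dimension is $d+1-\delta(M)$. (The ring $R$ is regular,
and all its maximal ideals have height $d+1$.)
\end{enumerate}
The following argument is an elementary form of the d\'evissage of \textsc{Raynaud} and
\textsc{Gruson}~\cite{RG}.

\begin{proposition}
\label{prop:devissage}
Suppose $M$ is killed by the integer $N\geq1$, and $0\leq k\leq\min\{d,\delta(M)\}$. Then
there is a subgroup $\Lambda\subseteq\bZ^d$ of rank~$k$ such that $M$ has projective
dimension at most~$1$ over $\bZ[\Lambda]$.
\end{proposition}

\begin{proof}
We use induction on $d\geq k$. The case $d=k$ is fact~(3), so assume $d>k$.

For a prime $p$ dividing~$N$, the localisation of $M$ at the prime ideal $pR$ is a finite
sum of cyclic modules $R_{pR}/p^b$. After multiplication by elements outside~$pR$, their
generators come from elements of~$M$ killed by the same powers~$p^b$. Doing this for
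all~$p$ we obtain a map $M_0\to M$, where $M_0$ is a finite sum of modules $R/p^bR$,
which becomes an isomorphism at each of the primes~$pR$. It is injective, since $M_0$ has
no other associated primes. Let $M'$ be its cokernel. We have $\delta(M_0)\geq d>k$,
hence $\delta(M')\geq k$ by fact~(2).

For each $p$ dividing $N$ the module $M'$ is killed by some $f_p\in R\setminus pR$.
Choose a surjection $\ell\colon\bZ^d\to\bZ$ which is injective on the support of
each~$f_p$, and let $\Lambda'$ be its kernel. Modulo~$p$, we can regard $f_p$ as a
\textsc{Laurent} polynomial in one variable over $\bF_p[\Lambda']$ whose extreme
coefficients are units. So $M'/pM'$ is finitely generated over $\bZ[\Lambda']$. The same
holds for~$M'$, which has a finite filtration by quotients of these modules.

By fact~(1) and induction there is a subgroup $\Lambda\subseteq\Lambda'$ of rank~$k$ over
which $M'$ has projective dimension at most~$1$. So does $M_0$, being a direct sum of
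modules $\bZ[\Lambda]/p^b$. Hence so does the extension~$M$.
\end{proof}

\section{H\"older Functions and Their Translates}
\label{sec:holder}

\subsection{Smoothing operators}
\label{subsec:smoothing}

A point $x\in X$ has coordinates $x_{i,n}=\langle u^nm_i,x\rangle\in\bR/\bZ$. Writing
$\|\cdot\|$ for the distance to~$0$ in $\bR/\bZ$, we put
$\rho(x)=\sup_{i,n}2^{-|n|}\|x_{i,n}\|$. For $0<\alpha\leq1$ and a function~$f$ on~$X$
let
\[\|f\|_\alpha=\|f\|_\infty+\sup_{x,\ h\neq0}\frac{|f(x+h)-f(x)|}{\rho(h)^\alpha}\ .\]
We call $f$ a {\it H\"older function\/} if $\|f\|_\alpha<\infty$ for some~$\alpha$. The
norms increase with~$\alpha$, and satisfy
\[\|nf\|_\alpha\leq2^{\alpha|n|}\|f\|_\alpha\qquad\hbox{and}\qquad
\|f\|_\alpha\leq3\,\|f\|_\infty^{1-\alpha}\,\|f\|_1^\alpha\ .\tag{$\dagger$}\]
(Note that $\|\cdot\|_1$ is the \textsc{Lipschitz} norm.)

\begin{remark}
The class of H\"older functions does not depend on the generators~$m_i$. On a torus it is
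the usual one. For an expansive action it consists of the functions with exponentially
decaying variations, as in~\cite{KS}. Indeed, in this case $M$ is killed by a
\textsc{Laurent} polynomial without zeros on the unit torus \cite[Theorem~6.5]{S-book}.
Its reciprocal has exponentially decaying \textsc{Fourier} coefficients. So if
$\|x_{i,n}\|$ is below a suitable constant for all $i$ and all $|n|\leq r$, then
$\rho(x)$ is exponentially small in~$r$.
\end{remark}

\begin{definition}
For $r\geq1$ put $D=16^r$ and
\[\kappa_r(x)=\prod_{i}\prod_{|n|\leq r}\cos(\pi x_{i,n})^{2D}\ ,\qquad
Z_r=\int_X\kappa_r\ .\]
Let $E_r$ be the operator of convolution with $\kappa_r/Z_r$, and let $E_0=0$.
\end{definition}

The operator $E_r$ does not increase the supremum norm. It is a \textsc{Fourier}
multiplier with support in~$M(r)$.

\begin{lemma}
\label{lem:smoothing}
There is a constant $C$ such that for all $r\geq1$
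\[\|f-E_rf\|_\infty\leq C\,2^{-\alpha r}\|f\|_\alpha\qquad\hbox{and}\qquad
\|E_rf\|_1\leq2^{Cr}\|f\|_\infty\ .\]
\end{lemma}

\begin{proof}
The function $\kappa_r$ involves $J=s(2r+1)^d$ coordinates. Divide the circle into $D$
equal arcs. One of the resulting $D^J$ pieces of~$X$ has measure at least $D^{-J}$, and
on a translate of it all $J$ coordinates have norm at most~$1/D$. Since
$\cos(\pi/D)^{2D}\geq1/2$, we obtain
\[Z_r\geq(2D)^{-J}=2^{-O(r^{d+1})}\ .\]
If $\rho(x)>2^{-r}$, one of the $J$ coordinates has norm greater than $2^{-r}$. As
$\cos(\pi t)^2\leq\exp(-\|t\|^2)$, this gives $\kappa_r(x)\leq\exp(-4^r)$. Thus the
probability density $\kappa_r/Z_r$ has mass $O(2^{-r})$ outside the set
$\{\rho\leq2^{-r}\}$, which proves the first inequality.

For the second, regard $\kappa_r$ as a function on $(\bR/\bZ)^J$ and put
$\epsilon=2^{1-D}$. Each partial derivative has absolute value at most
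$2\pi D(\kappa_r+\epsilon)$, as one sees by distinguishing whether the coordinate in
question has norm at most~$1/4$ or not. So $\log(\kappa_r+\epsilon)$ changes by at most
$\eta=2\pi DJ\,2^r\rho(h)$ under translation by $h\in X$. For $\eta\leq1$ it follows that
\[\int_X|\kappa_r(x+h)-\kappa_r(x)|\,dx\leq2\eta\,(Z_r+\epsilon)\ .\]
For $\eta>1$ this inequality is trivial. It remains to note that $\epsilon/Z_r$ is
bounded.
\end{proof}

\subsection{A partition of the identity}

Let $\Lambda$ and $L$ be as in Corollary~\ref{cor:separation}. We will assign to each
non-trivial character a distribution of locations in~$\Lambda$. Roughly speaking, we try
translates of the sets $M(r)$ in order of increasing size, and stop at one which contains
the character. The translates are taken along grids, and equivariance is restored by
averaging over the positions of the grids.

\begin{construction}
Choose an integer $b\geq1$ such that, for every $t\geq1$, each coset of $t\Lambda$
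in~$\Lambda$ contains a point $n$ with $|n|\leq bt$. Choose an integer $q>2bL$. For
$j\geq0$ and $n\in\Lambda$ put
\[r_j=2^{j+1}b\ ,\qquad E_{j,n}=n\circ E_{r_j}\circ(-n)\ .\]
We regard $E_{j,n}$ as a multiplier on $M\setminus\{0\}$; it is supported in
$u^nM(r_j)$. Non-zero elements of $2^jq\Lambda$ have norm greater than~$Lr_j$. Hence the
multipliers $E_{j,n}$, for $n$ in one coset of $2^jq\Lambda$, have disjoint supports.

Let $\Omega=\prod_{j\geq0}\Lambda/2^jq\Lambda$, equipped with its \textsc{Haar}
probability measure. Fix an ordered set of representatives $z$ for $\Lambda/q\Lambda$,
and order the pairs $\nu=(j,z)$ lexicographically. Given $\omega\in\Omega$ we define
\[\Lambda_\nu=\omega_j+2^jz+2^jq\Lambda\ ,\qquad
T_\nu=\sum_{n\in\Lambda_\nu}E_{j,n}\ ,\qquad
\Pi_\nu=\prod_{\nu'<\nu}(1-T_{\nu'})\ .\]
These are well-defined multipliers, since at each character at most one summand
of~$T_\nu$ is non-zero. For fixed~$j$ the sets $\Lambda_{(j,z)}$ partition a coset
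of~$2^j\Lambda$.
\end{construction}

\begin{lemma}
\label{lem:estimate}
For $f\in\cH$ there are positive constants $C$, $c$ and $\beta$ such that, for all
$\omega\in\Omega$, all $\nu=(j,z)$ and all $n\in\Lambda$, the \textsc{Fourier} series
$\Pi_\nu f$ is that of a continuous function, and
\[\|\Pi_\nu f\|_\infty\leq C\,2^{-cr_j}\ ,\qquad
\|E_{j,n}\Pi_\nu f\|_\beta\leq C\,2^{-c(r_j+|n|)}\ .\]
\end{lemma}

\begin{proof}
Suppose $\|f\|_\alpha<\infty$, and put $f_t=(E_t-E_{t-1})f$ for $t\geq1$. By
Lemma~\ref{lem:smoothing} we have $f=\sum f_t$ with $\|f_t\|_\infty=O(2^{-\alpha t})$.
The function $f_t$ lies in the space $\mathcal P_t$ of trigonometric polynomials with
spectrum in $M(t)\setminus\{0\}$. This space is preserved by all multipliers; we give it
the supremum norm. Put $w=\max\{t,r_j\}$.

By Corollary~\ref{cor:separation}, the operator $E_{i,n}$ vanishes on $\mathcal P_t$ if
$i\leq j$ and $|n|>Lw$. So each factor of $\Pi_\nu$ has norm at most $1+(2Lw+1)^d$
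on~$\mathcal P_t$. There are $O(j+1)=O(\log w)$ factors. Thus $\Pi_\nu$ has norm
$2^{O(\log^2w)}$ on~$\mathcal P_t$, and this remains true if we omit a summand from one
of the~$T_{\nu'}$.

Suppose $j\geq1$. For some $\nu'=(j-1,z')$ the set $\Lambda_{\nu'}$ contains a
point~$n_0$ with $|n_0|\leq r_{j-1}/2$. Put $E=E_{j-1,n_0}$. By disjointness of supports,
\[1-T_{\nu'}=\big(1-(T_{\nu'}-E)\big)\,(1-E)\ .\]
Lemma~\ref{lem:smoothing} and~$(\dagger)$ give
\[\|(1-E)f\|_\infty=O\big(2^{-\alpha r_{j-1}}\,2^{\alpha|n_0|}\big)
=O\big(2^{-\alpha r_j/4}\big)\ .\]
Since multipliers commute, $(1-E)f_t$ satisfies this bound as well as the bound
$O(2^{-\alpha t})$. Altogether we find
\[\|\Pi_\nu f_t\|_\infty\leq2^{O(\log^2w)}\,O(2^{-\alpha w/4})=O(2^{-\alpha w/5})\ .\]
For $j=0$ this holds too, because $r_0$ is a constant.

Summation over $t$ proves the assertions about~$\Pi_\nu f$. Only terms with
$w\geq|n|/L$ contribute to $E_{j,n}\Pi_\nu f$, and for these $3w\geq t+r_j+|n|/L$. Hence
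\[\|E_{j,n}\Pi_\nu f\|_\infty=O\big(2^{-\alpha(r_j+|n|/L)/15}\big)\ .\]
On the other hand $\|E_{j,n}\Pi_\nu f\|_1\leq2^{O(r_j+|n|)}$ by
Lemma~\ref{lem:smoothing}. The second inequality in~$(\dagger)$, applied with a
sufficiently small exponent~$\beta$, finishes the proof.
\end{proof}

\begin{proposition}
\label{prop:partition}
There are \textsc{Fourier} multipliers $P_n\colon\cH\to\cH$, $n\in\Lambda$, with the
following properties:
\begin{enumerate}
\item For $k\in\Lambda$ we have $k\circ P_n=P_{n+k}\circ k$.
\item For each $f\in\cH$ there are $\beta,c>0$ with $\|P_nf\|_\beta=O(2^{-c|n|})$.
\item For each $f\in\cH$ we have $\sum_nP_nf=f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define
\[P_nf=\int_\Omega\ \sum_{\nu=(j,z)\colon\,n\in\Lambda_\nu}E_{j,n}\Pi_\nu f\ d\omega\ .\]
For each $j$ there is at most one summand, and it depends on finitely many coordinates
of~$\omega$ only. So convergence and~(2) follow from Lemma~\ref{lem:estimate}.
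Conjugation by~$k$ replaces $n$ by $n+k$ and each $\omega_j$ by $\omega_j+k$; this
proves~(1). Finally, for fixed~$\omega$ the absolutely convergent sum of all terms is
$\sum_\nu T_\nu\Pi_\nu f$. Its partial sums telescope to $f-\Pi_\nu f$, which tends
to~$f$.
\end{proof}

\subsection{Computing the cohomology}

Proposition~\ref{prop:partition} is an analogue of \textsc{Higman}'s criterion for
relative projectivity, with an infinite sum in place of the trace. We use it in the same
way.

\begin{definition}
Let $\cS$ be the space of families $(g_n)_{n\in\Lambda}$ in~$\cH$ such that
$\|g_n\|_\beta=O(2^{-c|n|})$ for some $\beta,c>0$. The group $\Lambda$ acts on the index
only: $(kg)_n=g_{n-k}$.
\end{definition}

\begin{lemma}
\label{lem:families}
We have $H^i(\Lambda;\cS)=0$ for $i<\mu(X)$, and $g\mapsto\sum_ng_n$ induces an
isomorphism $\cS_\Lambda\cong\cH$.
\end{lemma}

\begin{proof}
Identify $\Lambda$ with $\bZ^\mu$, and let $t_1$ be the shift in the first coordinate.
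The map $t_1-1$ is injective on decaying families. Summation over the first coordinate
maps $\cS$ onto the corresponding space for $\bZ^{\mu-1}$. Its kernel is the image of
$t_1-1$: If $g$ has sum zero along each line, then each partial sum along a line is, up
to sign, a tail in either direction, so the partial sums decay exponentially. Now use
induction on~$\mu$ and the \textsc{Koszul} complex.
\end{proof}

\begin{theorem}
\label{thm:holder}
Let $X$ be an algebraic action. Then $H^i(\bZ^d;\cH)$ is zero for $i<\mu(X)$, and
non-zero for $i=\mu(X)$.
\end{theorem}

\begin{proof}
Define $\sigma\colon\cH\to\cS$ and $\pi\colon\cS\to\cH$ by
\[\sigma(f)_n=(-n)P_nf\ ,\qquad\pi(g)=\sum_nng_n\ .\]
Both maps are well-defined by~$(\dagger)$, since we may decrease $\beta$ until $\beta<c$.
By Proposition~\ref{prop:partition} they are $\Lambda$-equivariant, and $\pi\sigma$ is
the identity. So $\cH$ is a direct summand of~$\cS$, and the vanishing follows from
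Lemmas~\ref{lem:families} and~\ref{lem:HS}.

Put $\mu=\mu(X)$. Choose an associated prime $\fp$ such that $\Gamma=\Gamma_\fp$ has rank
$d-\mu$, and an element $a\in M$ with annihilator~$\fp$. The submodule $Q_\fp$ embeds
into the sum of the other primary quotients of~$M$, so $a\notin Q_\fp$. If
$u^ka\notin M(r)$, then $|\hat f(u^ka)|\leq\|f-E_rf\|_\infty$. By
Proposition~\ref{prop:escape} and Lemma~\ref{lem:smoothing}, the coefficients
$\hat f(u^ka)$ of a H\"older function therefore decay exponentially in
$\dist(k,\Gamma)$. Conversely, a \textsc{Fourier} series supported on the orbit of~$a$
with such coefficients defines a H\"older function, by~$(\dagger)$. Hence the module
$\cE(\bZ^d/\Gamma)$ of exponentially decaying complex functions on $\bZ^d/\Gamma$ is a
direct summand of $\cH\otimes\bC$.

By averaging over the torsion subgroup of $\bZ^d/\Gamma$ we obtain a further summand
$\cE(\bZ^\mu)$, on which $\bZ^d$ acts through a surjection $\bZ^d\to\bZ^\mu$. As in
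Lemma~\ref{lem:families} we have $H^\mu(\bZ^\mu;\cE(\bZ^\mu))\cong\bC$. Since the
surjection splits, this group embeds into $H^\mu(\bZ^d;\cE(\bZ^\mu))$.
\end{proof}

\begin{corollary}
Suppose $X$ is mixing. Then every H\"older $i$-cocycle with $0<i<d$ is H\"older
cohomologous to a constant one. A function $f\in\cH$ represents zero in
$H^d(\bZ^d;\cH)$ if and only if $\sum_n\hat f(u^na)=0$ for all $a\neq0$.
\end{corollary}

\begin{proof}
Only the last assertion is new. We may take $\Lambda=\bZ^d$. The sums converge
absolutely, by Corollary~\ref{cor:separation} and Lemma~\ref{lem:smoothing}, and they
vanish on coboundaries. Since $\sigma(f)_n=P_0((-n)f)$, the coefficient of
$\sum_n\sigma(f)_n$ at~$a$ is a multiple of $\sum_n\hat f(u^na)$. So if all these sums
vanish, then $\sigma(f)$ is zero in~$\cS_\Lambda$, and $f=\pi\sigma(f)$ is zero
in~$\cH_\Lambda$.
\end{proof}

\begin{remark}
The H\"older exponent of the primitive may be smaller than that of the cocycle. For
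smooth cocycles on tori, classes of degree~$d$ are also determined by periodic
orbits~\cite{KK1}; we do not prove an analogue of that statement.
\end{remark}

\section{Cocycles with Discrete Coefficients}
\label{sec:discrete}

A continuous map from $X$ to a discrete set factors through the group of components,
which is dual to the $\bZ$-torsion submodule of~$M$. For connected $X$ there is nothing
to prove. Throughout this section we may therefore assume that $M\neq0$ is killed by an
integer~$N\geq1$. Then $X=\mathrm{Hom}(M,\bZ/N)$ and $\delta(X)=\delta(M)\leq d$.

\subsection{Retracts of full shifts}

By a {\it full $\Lambda$-shift\/} we mean a space $(\bZ/N)^{I\times\Lambda}$ with the
shift action, where the set $I$ may be infinite. Retracts of full shifts over finite
alphabets are studied in~\cite{PS}.

\begin{proposition}
\label{prop:retract}
Suppose $M$ has projective dimension at most~$1$ over $\bZ[\Lambda]$, where
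$\Lambda\subseteq\bZ^d$. Then there are a full $\Lambda$-shift~$Y$ and continuous
$\Lambda$-equivariant maps $X\to Y\to X$ which preserve~$0$ and compose to the identity.
\end{proposition}

\begin{proof}
By adding a free module of infinite rank to both terms of a projective resolution we
obtain an exact sequence
\[0\longrightarrow F_1\stackrel{\phi}{\longrightarrow}F_0\longrightarrow M
\longrightarrow0\]
with free $\bZ[\Lambda]$-modules $F_0$ and~$F_1$. Since $NM=0$ there is a linear map
$\psi\colon F_0\to F_1$ with $\phi\psi=N$. As $\phi$ is injective we also have
$\psi\phi=N$; this is a matrix factorisation in the sense of
\textsc{Eisenbud}~\cite{Eis}.

Put $Y=\mathrm{Hom}(F_1,\bZ/N)$, and identify $X$ with the group of those
$x\in\mathrm{Hom}(F_0,\bZ/N)$ which satisfy $x\phi=0$. Then $y\mapsto y\psi$ maps $Y$
to~$X$. To define a section, fix a $\bZ$-basis of $F_0$ which is permuted by~$\Lambda$.
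Let $\tilde x\colon F_0\to\bZ$ be the lift of $x\in X$ which takes values in
$\{0,\ldots,N-1\}$ on this basis. There is a unique $\tilde y\colon F_1\to\bZ$ with
$\tilde x\phi=N\tilde y$, and composition with~$\psi$ shows that
$\tilde y\psi=\tilde x$. Send $x$ to the reduction of $\tilde y$ modulo~$N$. This map is
equivariant and preserves~$0$. It is continuous, since each coordinate of $\tilde y$
depends on finitely many coordinates of~$x$.
\end{proof}

\subsection{Abelian coefficients}

\begin{theorem}
\label{thm:abelian}
Let $X$ be an algebraic action. Then $H^i(\bZ^d;C_0(X,B))$ is zero for $i<\delta(X)$ and
all $\bZ^d$-modules~$B$. If $i=\delta(X)$ is finite, it is non-zero for some finite
module~$B$.
\end{theorem}

\begin{proof}
Put $k=\delta(X)$. Choose $\Lambda$ of rank~$k$ as in Proposition~\ref{prop:devissage},
and $Y$ as in Proposition~\ref{prop:retract}. For each non-zero finitely supported
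$y\in Y$, take the indicator function of the set of points which agree with~$y$ on its
support. These functions form a $\bZ$-basis of $C_0(Y,\bZ)$, and $\Lambda$ permutes them
freely. So $C_0(Y,B)$ is isomorphic to $\bZ[\Lambda]\otimes B'$ for an abelian group~$B'$
with trivial action, and its $\Lambda$-cohomology vanishes below degree~$k$. The same is
true for the direct summand $C_0(X,B)$. Now apply Lemma~\ref{lem:HS}.

For the second assertion, let $\fm$ be a maximal ideal at which $M$ has depth~$k$. The
field $R/\fm$ is finite, so $\fm$ contains the ideal $J=(u_1^n-1,\ldots,u_d^n-1)$ for
some $n\geq1$. All primes containing both $J$ and~$N$ are maximal. Hence the grade of~$J$
on~$M$ is~$k$. The grade is the first degree in which \textsc{Koszul} cohomology is
non-zero \cite[1.2.10 and~1.6.17]{BH}, so $H^k(\Lambda';M)\neq0$ for $\Lambda'=n\bZ^d$.

Replace $\Lambda$ by $\Lambda\cap\Lambda'$; the resolution $F_1\to F_0$ remains free. It
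shows that $H_i(\Lambda;M)=0$ for $i\geq2$. The group $H_1(\Lambda;M)$ is zero as well,
being killed by~$N$ and contained in the free abelian group $(F_1)_\Lambda$. By
Lemma~\ref{lem:HS}, the restriction $H^k(\Lambda';M)\to H^k(\Lambda;M)=M_\Lambda$ is
injective.

Characters are functions, so $M\subseteq C_0(X,\bZ/N)$. The induced map on
$\Lambda$-coinvariants is injective: Restriction of functions to the fixed points
of~$\Lambda$ factors through the coinvariants, and $M_\Lambda$ is the character group of
the group of fixed points. By naturality, $H^k(\Lambda';M)$ embeds into
$H^k(\Lambda';C_0(X,\bZ/N))$. By \textsc{Shapiro}'s lemma the latter group is
$H^k(\bZ^d;C_0(X,B))$ for $B=(\bZ/N)[\bZ^d/\Lambda']$.
\end{proof}

\subsection{Non-abelian coefficients}

A {\it cocycle\/} with values in a discrete group~$G$ is a continuous map
$c\colon\bZ^d\times X\to G$ with $c(n+k,x)=c(n,kx)\,c(k,x)$. We call it {\it trivial\/}
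if there are a continuous map $h\colon X\to G$ and a homomorphism~$\theta$ such that
$c(k,x)=h(kx)^{-1}\,\theta(k)\,h(x)$. The following lemma is due to
\textsc{Schmidt}~\cite{S-sft}; the short proof also covers infinite~$I$.

\begin{lemma}
\label{lem:fullshift}
Every cocycle of a full $\bZ^2$-shift is trivial.
\end{lemma}

\begin{proof}
Choose $r$ such that, for the four unit vectors~$k$, the value $c(k,y)$ depends only on
the sites of~$y$ of norm at most~$r$. Suppose $y$ has finite support. The element
$c(n,0)^{-1}c(n,y)$ does not change if we move $n$ by a unit step outside a sufficiently
large square. The complement of the square is connected, so the element has a common
value $h(y)$ for all large~$n$. The cocycle identity gives
$c(k,y)=h(ky)^{-1}\,c(k,0)\,h(y)$.

Taking $n$ on the positive first axis, we see that $h(y)$ depends only on the sites
within distance~$r$ of that half-line. The same holds for the negative half-line. Since
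sites can be changed independently, $h(y)$ depends only on the sites of norm at most~$r$.
Moreover it involves only the finitely many indices in~$I$ on which $c$ depends. So $h$
extends continuously to the full shift, and the identity persists by density.
\end{proof}

\begin{theorem}
\label{thm:nonabelian}
Let $X$ be an algebraic action. Every cocycle with values in any discrete group is
trivial if and only if $\delta(X)\geq2$.
\end{theorem}

\begin{proof}
Case~1: $\delta(X)\geq2$. By Propositions~\ref{prop:devissage} and~\ref{prop:retract},
the space $X$ is a retract of a full $\Lambda$-shift~$Y$, where $\Lambda$ has rank~$2$.
Given a cocycle~$c$, pull its restriction to~$\Lambda$ back to~$Y$, apply
Lemma~\ref{lem:fullshift}, and compose the resulting map~$h$ with $X\to Y$. After
changing $c$ by this function we have $c(k,x)=\theta(k)$ for all $k\in\Lambda$. For
$n\in\bZ^d$ the cocycle identity now gives
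\[c(n,kx)=\theta(k)\,c(n,x)\,\theta(k)^{-1}\qquad\hbox{for all }k\in\Lambda\ .\]
Thus $\Lambda$ permutes the finitely many values of $c(n,\cdot)$, and this function is
invariant under a subgroup of finite index in~$\Lambda$. Such a subgroup acts
topologically transitively on~$Y$, hence on~$X$. So $c(n,\cdot)$ is constant for
every~$n$, and $c$ is a homomorphism.

Case~2: $\delta(X)=1$. Then $M$ has no non-zero finite submodule, and there is a
non-split extension
\[0\longrightarrow M\longrightarrow\tilde M\longrightarrow R/\fm\longrightarrow0\]
for some maximal ideal~$\fm$. A non-zero finite submodule of $\tilde M$ would split the
extension, so there is none. As $\tilde M$ is a torsion group, all its non-zero elements
have infinite orbits. Hence every subgroup of finite index in~$\bZ^d$ acts ergodically on
the dual group~$\tilde X$.

The map $\tilde X\to X$ is a surjection of profinite groups with finite kernel $F\neq0$,
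so it has a continuous section. This identifies $\tilde X$ with $X\times F$. The action
takes the form $n(x,z)=(nx,\,c(n,x)z)$ for a cocycle~$c$ with values in the symmetric
group of~$F$. If $c$ were trivial, then $(x,z)\mapsto h(x)z$ would be a continuous
surjection $\tilde X\to F$ which is invariant under $\ker\theta$. This contradicts
ergodicity.

Case~3: $\delta(X)=0$. Then $M$ has a non-zero finite submodule, so $X$ has a proper open
invariant subgroup~$X'$. Define a cocycle with values in~$\bZ$ by $c(n,x)=0$ for
$x\in X'$, and $c(n,x)=n_1$ otherwise. A trivial cocycle differs from a homomorphism by a
bounded function, which $c$ does not.
\end{proof}

{\small
\begin{thebibliography}{CGHO}

\bibitem[Br]{Brown} K.~S.~Brown, {\it Cohomology of groups}, Graduate Texts in
Mathematics~87, Springer, 1982.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, {\it Cohen--Macaulay rings}, Cambridge
University Press, 1993.

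\bibitem[CGHO]{CGHO} N.~Chandgotia, S.~Gangloff, B.~Hellouin de Menibus and P.~Oprocha,
{\it On the cohomology of homshifts}, arXiv:2510.11969.

\bibitem[E]{Eis} D.~Eisenbud, {\it Homological algebra on a complete intersection, with
an application to group representations}, Trans. Amer. Math. Soc.~260 (1980), 35--64.

\bibitem[GS]{GS} A.~Gorodnik and R.~Spatzier, {\it Mixing properties of commuting
nilmanifold automorphisms}, arXiv:1211.0987.

\bibitem[KK1]{KK1} A.~Katok and S.~Katok, {\it Higher cohomology for abelian groups of
toral automorphisms}, Ergodic Theory Dynam. Systems~15 (1995), 569--592.

\bibitem[KK2]{KK2} A.~Katok and S.~Katok, {\it Higher cohomology for abelian groups of
toral automorphisms~II. The partially hyperbolic case, and corrigendum}, Ergodic Theory
Dynam. Systems~25 (2005), 1909--1917.

\bibitem[KS]{KS} A.~Katok and K.~Schmidt, {\it The cohomology of expansive
$\bZ^d$-actions by automorphisms of compact, abelian groups}, Pacific J. Math.~170
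(1995), 105--142.

\bibitem[PS]{PS} L.~Poirier and V.~Salo, {\it Contractible subshifts}, preprint, 2024.

\bibitem[R]{Ram} F.~A.~Ram\'{\i}rez, {\it Higher cohomology for Anosov actions on certain
homogeneous spaces}, arXiv:1107.4689.

\bibitem[RG]{RG} M.~Raynaud and L.~Gruson, {\it Crit\`eres de platitude et de
projectivit\'e}, Invent. Math.~13 (1971), 1--89.

\bibitem[S1]{S-book} K.~Schmidt, {\it Dynamical systems of algebraic origin}, Progress in
Mathematics~128, Birkh\"auser, 1995.

\bibitem[S2]{S-sft} K.~Schmidt, {\it The cohomology of higher-dimensional shifts of
finite type}, Pacific J. Math.~170 (1995), 237--269.

\bibitem[S3]{S-rigid} K.~Schmidt, {\it Cohomological rigidity of algebraic
$\bZ^d$-actions}, Ergodic Theory Dynam. Systems~15 (1995), 759--805.

\end{thebibliography}}

\end{document}
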